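\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Equiangular tight frames violating\\ Fickus's divisibility conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We glue affine spaces along their hyperplanes and obtain an infinite
family of complex equiangular tight frames. These are counterexamples
to a conjecture of Fickus. A similar gluing gives arbitrarily many
mutually unbiased bases in suitable dimensions from any residue class,
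in particular in dimensions $2 \pmod 4$.
\end{abstract}

\section{Introduction}
This note is about systems of complex lines that are more regular than
the arithmetic of their parameters seems to permit.

A {\em $d \times n$ equiangular tight frame} (ETF), where $0<d<n$, is a
system of unit vectors $u_1,\ldots,u_n$ in $\Cc^d$ such that
$\sum u_iu_i^* = \frac nd I$ and $|u_i^*u_j|$ has the same value for all
$i \ne j$.

Real ETFs correspond to regular two-graphs, and their parameters satisfy
strong integrality conditions (cf.~\cite{STDH}). Fickus proposed a complex
substitute for these conditions (see \cite{Mixon}). He conjectured that a
$d \times n$ ETF can only exist if one of the three numbers $d$, $n-d$,
$n-1$ divides the product of the other two. We know of no earlier
counterexample. Here we show that the conjecture fails infinitely often.

\begin{Theorem}\label{thm:etf}
Let $q \equiv 19 \pmod{24}$ be a prime power and let $t \equiv 3 \pmod 4$
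be a positive integer. Put $v = q^t$ and $m = 3\frac{v-1}{q-1}+1$.
There is a $d \times n$ ETF with
$$d = \tfrac12 m(v-1), \qquad n = mv.$$
None of $d$, $n-d$, $n-1$ divides the product of the other two.
\end{Theorem}

One step of the method resembles the polar switching of Brouwer, Ihringer \&
Kantor \cite{BIK}. They attach a subspace to the rest of a graph through an
arbitrary bijection on its set of hyperplanes, and find that the spectrum
does not depend on this bijection. We attach $m$ vector spaces to each
other in a similar way (Section \ref{sec:glue}). The resulting matrix splits
into blocks of orders 8 and 1, and a single angle suffices to make all
blocks have the same square.

Two orthonormal bases of $\Cc^d$ are {\em unbiased} if $|x^*y|^2 = 1/d$
for all $x$ in the first and $y$ in the second. Let $N(d)$ be the maximum
number of mutually unbiased bases of $\Cc^d$. A second application of
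gluing (Section \ref{sec:mub}) yields

\begin{Theorem}\label{thm:mub}
For all positive integers $a,M,k$ there is a $d \equiv a \pmod M$ with
$N(d) \ge k$.
\end{Theorem}

In particular $N(d)$ is unbounded for $d \equiv 2 \pmod 4$, where the
standard construction gives only three bases.

\section{Signature matrices}

{\smallskip\footnotesize
We write $I$ for an identity matrix, $J$ for an all-1 matrix, and $A^*$
for the conjugate transpose of $A$. Fix a nontrivial additive character
$\psi$ of $\Ff_q$. The {\em Fourier transform} of
$\theta \colon \Ff_q \to \Cc$ is $\hat\theta(a) = \sum_u \theta(u)\psi(-au)$.
One has $\theta(u) = \frac1q \sum_a \hat\theta(a)\psi(au)$ and
$\sum_a |\hat\theta(a)|^2 = q \sum_u |\theta(u)|^2$.
\par\medskip}

A {\em signature matrix} is a Hermitian matrix with zero diagonal and all
other entries of absolute value 1. We use the following standard criterion.

\begin{Proposition}{\rm (cf.~\cite{HP})}\label{prop:sig}
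If a signature matrix $S$ of order $n$ has precisely two eigenvalues, and
the smaller one has multiplicity $d$, then a $d \times n$ ETF exists.
\end{Proposition}

Indeed, the larger eigenvalue $r$ is positive, and $I - \frac1r S$ is a
positive multiple of an orthogonal projection of rank $d$. This is the
Gram matrix of the frame.

\section{Earlier work}

\subsection{Equiangular tight frames}
Tables of parameters are given by Fickus \& Mixon \cite{FM}.
If $S$ is as in Proposition \ref{prop:sig}, then the squares of its
eigenvalues are $d(n-1)/(n-d)$ and $(n-d)(n-1)/d$. Both are integers when
the entries of $S$ are roots of unity, as observed by Sustik, Tropp,
Dhillon \& Heath \cite{STDH}. So the entries of a counterexample cannot all
be algebraic integers.

Renes \cite{Renes} constructed ETFs with $n = 2d \pm 1$ from Paley
tournaments. Our diagonal blocks have the same shape as his signature
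matrices, with a different angle.

\subsection{Gluing}
Wallis \cite{Wallis}, Fon-Der-Flaass \cite{FDF} and Muzychuk
\cite{Muzychuk} obtained strongly regular graphs by joining affine designs
along parallel classes. Closely related are the ETFs from Steiner systems
of Goethals \& Seidel \cite{GS} and Fickus, Mixon \& Tremain \cite{FMT}.
The layout of our construction is that of \cite{Muzychuk}, with cubes in
place of lines. The new point is that the joining functions have sum zero.
This leaves the constant functions on each space isolated, so that their
eigenvalue can be adjusted.

\subsection{Unbiased bases}\label{sec:knownmub}
For a prime power $q$ one has $N(q) = q+1$ (Wootters \& Fields \cite{WF}),
and tensor products give $N(de) \ge \min(N(d),N(e))$. Wocjan \& Beth
\cite{WB} improved on the resulting bound in square dimensions by means of
Latin squares. See \cite{MW} for a survey. We are not aware of an earlier
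example of four mutually unbiased bases in a dimension $2 \pmod 4$.

\section{Gluing along hyperplanes}\label{sec:glue}
Let $q,t,v,m,n,d$ be as in Theorem \ref{thm:etf}.

\subsection{Three functions}

\begin{Lemma}\label{lem:theta}
There are functions $\theta_1,\theta_2,\theta_3$ from $\Ff_q$ to the unit
circle such that $\theta_j(-u) = \theta_j(u)$ and $\hat\theta_j(0) = 0$
for all $j,u$, and
$$\sum_{j=1}^3 |\hat\theta_j(a)|^2 = \frac{3q^2}{q-1}
\qquad\mbox{for all } a \ne 0 .$$
\end{Lemma}

\Proof
Let $g$ be a primitive element of $\Ff_q$, and let $C$ be the group of
nonzero cubes. It has index 3 and contains $-1$. Take $\zeta$ with
$|\zeta| = 1$ and $\zeta+\bar\zeta = -\frac{q+2}{q-1}$. Put $\theta(0) = 1$,
and let $\theta$ have the values $1,\zeta,\bar\zeta$ on $C$, $gC$, $g^2C$,
respectively. Then
$\sum_u \theta(u) = 1 + \frac{q-1}{3}(1+\zeta+\bar\zeta) = 0$.

Put $\theta_j(u) = \theta(g^ju)$, so that
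$\hat\theta_j(a) = \hat\theta(g^{-j}a)$. Since $\hat\theta$ is constant on
the cosets of $C$, the sum in the statement is the same for all $a \ne 0$.
Its total over these $a$ is $3q^2$.
\qed

For $z_1,z_2,z_3 \in \Cc$ consider the well-known complex orthogonal design
(cf.~\cite{TH})
$$
W(z_1,z_2,z_3) = \begin{pmatrix}
0 & z_1 & z_2 & z_3 \\
-z_1 & 0 & \bar z_3 & -\bar z_2 \\
-z_2 & -\bar z_3 & 0 & \bar z_1 \\
-z_3 & \bar z_2 & -\bar z_1 & 0
\end{pmatrix}.
$$
It satisfies $WW^* = W^*W = (|z_1|^2+|z_2|^2+|z_3|^2)I$.
Put $\Theta(u) = W(\theta_1(u),\theta_2(u),\theta_3(u))$.
As the $\theta_j$ are even functions, the transform of $\bar\theta_j$ is
the conjugate of $\hat\theta_j$. Hence the entrywise transform of $\Theta$
is $\hat\Theta(a) = W(\hat\theta_1(a),\hat\theta_2(a),\hat\theta_3(a))$, and
\begin{equation}\label{eq:Theta}
\hat\Theta(0) = 0, \qquad
\hat\Theta(a)\hat\Theta(a)^* = \hat\Theta(a)^*\hat\Theta(a)
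= \frac{3q^2}{q-1}\,I \quad (a \ne 0).
\end{equation}

\subsection{Construction}
A {\em cube} is a graph with {\em left} vertices $y_1,\ldots,y_4$ and
{\em right} vertices $y'_1,\ldots,y'_4$, whose edges are the pairs
$y_jy'_l$ with $j \ne l$.

\begin{Proposition}{\rm (Bryant, El-Zanati \& Gardner \cite{BEG})}
If $m \equiv 16 \pmod{24}$, then the edge set of the complete graph $K_m$
can be partitioned into cubes.
\end{Proposition}

Since $q \equiv 3 \pmod 8$ we have
$\frac{v-1}{q-1} \equiv 2t-1 \equiv 5 \pmod 8$, so this applies to our $m$.
Fix such a partition on a set $Y$ of size $m$, and label the vertices of
each cube as above.

Let $V = \Ff_v$, viewed as a vector space over $\Ff_q$. Let $\Tr$ be the
trace from $V$ to $\Ff_q$, and let $\eta$ be the quadratic character of
$V$. Since $t$ is odd, $\eta(-1) = -1$.

Each $y \in Y$ is on $\frac{m-1}{3} = \frac{v-1}{q-1}$ cubes, and this is
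also the number of (linear) hyperplanes of $V$. Let $\phi_y$ be any
bijection from the cubes on $y$ to the hyperplanes. For a cube $B$ on $y$,
write
$$\phi_y(B) = \{ x \in V \mid \Tr(b_{y,B}\,x) = 0 \}.$$
Replacing $b_{y,B}$ by its negative if necessary, we may assume that
$\eta(b_{y,B}) = 1$ when $y$ is a left vertex of $B$, and
$\eta(b_{y,B}) = -1$ when $y$ is a right vertex.

As $m < v$, there is a real number $\alpha$ with $\cos\alpha > 0$ and
\begin{equation}\label{eq:alpha}
\cos^2\alpha = \frac{mv-1}{v^2-1}.
\end{equation}
Define a matrix $S$ with rows and columns indexed by $Y \times V$ by the
following rules.
\begin{enumerate}
\item The diagonal entries are 0.
\item For $x \ne x'$, the entry in row $(y,x)$ and column $(y,x')$ is
$\cos\alpha + i\,\eta(x-x')\sin\alpha$.
\item Let $y = y_j$ and $y' = y'_l$ be joined in the cube $B$. The entry in
row $(y,x)$ and column $(y',x')$ is
$$\Theta_{jl}\big(\Tr(b_{y,B}\,x) - \Tr(b_{y',B}\,x')\big).$$
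The entry in the transposed position is its conjugate.
\end{enumerate}
Any two elements of $Y$ are joined in precisely one cube, so $S$ is
well-defined. It is a signature matrix of order $n$.

\subsection{Spectrum}

\begin{Theorem}\label{thm:spec}
For every choice of the bijections $\phi_y$, the matrix $S$ has the
eigenvalues $(v-1)\cos\alpha$ and $-(v+1)\cos\alpha$, with multiplicities
$\frac12 m(v+1)$ and $\frac12 m(v-1)$, respectively.
\end{Theorem}

\Proof
Put $T = S + (\cos\alpha) I$ and $\rho = v\cos\alpha$. For $y \in Y$ and
$b \in V$, let $f_{y,b}$ be the vector with entries
$v^{-1/2}\psi(\Tr(bx))$ at the positions $(y,x)$, and 0 elsewhere.
These vectors form an orthonormal basis. We compute $T$ in this basis.

First consider a diagonal block of $T$. It equals
$(\cos\alpha)J + i(\sin\alpha)Q$, where $Q_{xx'} = \eta(x-x')$.
This block multiplies $f_{y,0}$ by $\rho$. For $b \ne 0$ it multiplies
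$f_{y,b}$ by $\eta(b)\sigma$, where $\sigma = iG\sin\alpha$ and
$G = \sum_x \eta(x)\psi(-\Tr\,x)$. The Gauss sum $G$ satisfies
$G^2 = \eta(-1)v = -v$. So $\sigma$ is real, and $\sigma^2 = v\sin^2\alpha$.

Next consider the block given by rule 3, and abbreviate $b = b_{y,B}$,
$b' = b_{y',B}$. By Fourier inversion this block is
$$
\frac vq \sum_{a \in \Ff_q} \hat\Theta_{jl}(a)\,
f_{y,ab}\, f_{y',ab'}^* .
$$
By (\ref{eq:Theta}) the term with $a = 0$ vanishes. It follows that
$Tf_{y,0} = \rho f_{y,0}$ for all $y$.

For a cube $B$ and a nonzero $a \in \Ff_q$, let $E_{B,a}$ be the span of
the eight vectors $f_{y,ab_{y,B}}$, where $y$ is a vertex of $B$.
Since $\phi_y$ is a bijection, each nonzero element of $V$ equals
$ab_{y,B}$ for precisely one pair $(B,a)$ with $B$ on $y$. Hence each
$f_{y,b}$ with $b \ne 0$ lies in precisely one of the spaces $E_{B,a}$.
By the above, $E_{B,a}$ is invariant under $T$. With the left vertices
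listed first, the matrix of $T$ on this space is
$$
\begin{pmatrix}
\eta(a)\sigma I & \frac vq \hat\Theta(a) \\[2pt]
\frac vq \hat\Theta(a)^* & -\eta(a)\sigma I
\end{pmatrix}.
$$
By (\ref{eq:Theta}) its square is the scalar $\sigma^2 + 3v^2/(q-1)$.
Using $\frac{3}{q-1} = \frac{m-1}{v-1}$ and (\ref{eq:alpha}) we find
$$
\sigma^2 + \frac{3v^2}{q-1}
= \frac{v(mv-1)}{v-1} - v\cos^2\alpha
= v(v+1)\cos^2\alpha - v\cos^2\alpha = \rho^2 .
$$
The trace is 0, so $\rho$ and $-\rho$ both occur four times on $E_{B,a}$.
The spaces $E_{B,a}$ have total dimension $m(v-1)$, and the $m$ vectors
$f_{y,0}$ account for the rest.
\qed

\noindent{\bf Proof of Theorem \ref{thm:etf}.}\quad
The frame exists by Theorem \ref{thm:spec} and Proposition \ref{prop:sig}.
We have $n-d = \frac12 m(v+1)$, and $q \ge 19$ implies $2(m+1) < v$.
There are three cases to exclude.

If $d$ divides $(n-d)(n-1)$, then $v-1$ divides $(v+1)(mv-1)$, and hence
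$2(m-1)$. But $0 < 2(m-1) < v-1$.

If $n-d$ divides $d(n-1)$, then $v+1$ divides $(v-1)(mv-1)$, and hence
$2(m+1)$. But $0 < 2(m+1) < v+1$.

If $n-1$ divides $d(n-d) = \frac14(n^2-m^2)$, then it divides $m^2-1$.
But $0 < m^2-1 < n-1$.
\qed

\subsection{The first example}
For $(q,t) = (19,3)$ we have $\zeta+\bar\zeta = -7/6$ and the following
parameters.

{\medskip\footnotesize
\begin{center}
\begin{tabular}{ccccc}
$v$ & $m$ & $d$ & $n$ & $\cos^2\alpha$ \\
\hline
6859 & 1144 & 3922776 & 7846696 & $1373/8232$
\end{tabular}
\end{center}
\par}

We do not claim that this is the smallest counterexample. All our frames
have $n/d$ close to 2, and we do not know whether the conjecture also fails
for $n \ge 3d$.

\section{Unbiased bases}\label{sec:mub}
Let $k \ge 2$. Say that $k$ orthonormal bases of $\Cc^D$ have
{\em weight} $w$ if $|x^*y|^2 \in \{0,1/w\}$ for all $x,y$ from different
bases. We first construct such bases with $w$ in a prescribed residue class
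up to a unit. Gluing copies of them then removes the zero inner products.

\subsection{Bases of constant weight}
The next lemma lets us treat each inner product separately. Vectors from
different bases are regarded as distinct.

\begin{Lemma}\label{lem:split}
Let $k$ orthonormal bases of $\Cc^D$ be given, and let $P$ be the set of
pairs of vectors from different bases. For each $e \in P$ let $Z_e$ be a
circulant unitary matrix of order $p$. Put $j = 2(k-1)D-2$.
There are $k$ orthonormal bases in dimension $Dp^{|P|}$ such that each
nonzero inner product between different bases has squared absolute value
$p^{-j}|x^*y|^2|z|^2$ for some $e = \{x,y\} \in P$ and some entry $z$ of
$Z_e$.
\end{Lemma}

\Proof
Take a tensor factor $\Cc^p$ for each $e \in P$. In this factor assign the
standard basis to one member of $e$, the columns of $Z_e$ to the other
member, and the Fourier basis to all remaining vectors. The Fourier basis
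consists of eigenvectors of $Z_e$, so it is unbiased to the other two.

Replace each given vector $x$ by all vectors $x \otimes \bigotimes_e \xi_e$,
where $\xi_e$ runs through the basis assigned to $x$ in factor $e$.
This yields $k$ orthonormal bases. Consider the squared inner product of
two vectors arising from $x$ and $y$, where $e = \{x,y\} \in P$.
Factor $e$ contributes $|z|^2$. Each of the $j$ pairs that contain
precisely one of $x,y$ contributes $1/p$. Every other pair contributes
0 or 1.
\qed

\begin{Proposition}\label{prop:weight}
Let $a,M$ be positive integers with $4 \,|\, M$. There are $k$ bases of
some weight $w$ in some dimension $D$, where $w \equiv au \pmod M$, and
$D$ and $u$ are coprime to $M$.
\end{Proposition}

\Proof
Put $\eps = 1$ if $a$ is even, and $\eps = 0$ otherwise. By the Chinese
remainder theorem the even number $a+1+\eps$ is, mod $M$, a sum of two
units, the second of which is $1 \pmod 4$. By Dirichlet's theorem there are
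primes $p,p' > M$ with $p+p' \equiv a+1+\eps \pmod M$,
$p' \equiv 1 \pmod 4$ and $p' > p^2$. Put $h = p'-\eps$ and $w_0 = h+p-1$.
Then $w_0 \equiv a \pmod M$ and $w_0 > p^2$.

Take $\omega$ with $|\omega| = 1$ and $|\omega-1|^2 = p^2/w_0$. The matrix
$Z = I + \frac{\omega-1}{p}J$ of order $p$ is circulant and unitary. Its
entries have squared absolute value $1/w_0$ off the diagonal, and therefore
$h/w_0$ on the diagonal.

We also need a circulant unitary matrix $Z'$ of order $p'$ whose nonzero
entries have squared absolute value $1/h$. The entries of the circulant
with eigenvalues $\tau(x)$, $x \in \Ff_{p'}$, are the values of
$\hat\tau/p'$. If $\eps = 0$, take $\tau(x) = \exp(2\pi i x^2/p')$.
If $\eps = 1$, take $\tau(0) = 1$ and
$\tau(x) = -\frac1h + i\beta\chi(x)$ for $x \ne 0$, where $\chi$ is the
quadratic character and $\beta^2 = 1-h^{-2}$. Then $\hat\tau(0) = 0$, and
the other $h$ values $1+\frac1h \pm i\beta\sqrt{p'}$ have equal absolute
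value. (Such complex conference matrices occur in \cite{EtTaoui}.)

Apply Lemma \ref{lem:split} with $D = 1$ and all $Z_e = Z$. The nonzero
squared inner products are now $1/(p^jw_0)$ and $h/(p^jw_0)$. Apply the
lemma again, with $Z_e = Z'$ for the pairs of the second kind, and with the
identity matrix of order $p'$ for all other pairs. The result has weight
$w_0p^jp'^{j'}$ for some $j'$, and its dimension is a product of powers of
$p$ and $p'$.
\qed

\subsection{Gluing}
We use the following special case of Keevash's theorem on partite
decompositions.

\begin{Proposition}{\rm (Keevash \cite[Theorem 1.7]{Keevash})}
\label{prop:keevash}
For each graph $H$ and each $\delta > 0$ there are $c > 0$, $s_0$ and
$\ell_0$ with the following property. Replace each vertex $x$ of $H$ by a
set $V_x$ of size $\ell \ge \ell_0$, and each edge $xy$ by a regular
bipartite graph of valency $\delta\ell$ between $V_x$ and $V_y$. Suppose
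that, for each $x$, any $s \le s_0$ vertices of $\bigcup_{y \sim x} V_y$
have between $(1-c)\delta^s\ell$ and $(1+c)\delta^s\ell$ common neighbors
in $V_x$. Then the edges of the resulting graph can be partitioned into
copies of $H$ in which each $x$ is represented by a vertex of $V_x$.
\end{Proposition}

\begin{Proposition}\label{prop:mubglue}
If $\Cc^D$ has $k$ bases of weight $w$, then $N(wD^{2k}r^2) \ge k$ for all
sufficiently large integers $r$.
\end{Proposition}

The case $D = w = 1$ is the construction of \cite{WB}.

\medskip
\Proof
Let $H$ be the $k$-partite graph on the $kD$ given vectors, where vectors
from different bases are adjacent when they are not orthogonal. Each vertex
has precisely $w$ neighbors in each other part.
Put $\lambda = wD^{k-1}$ and $\ell = \lambda r$.

\smallskip
Claim: the complete $k$-partite graph $K$ with parts of size $D\ell$ can be
partitioned into copies of $H$ that have their $i$th part in the $i$th part
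of $K$, for all $i$.

Identify each part of $H$ with $\Zz_D$, and translate the parts
independently. This gives $D^k$ copies of $H$ on the same vertex set, and
each pair $x,y$ from different parts is an edge in $wD \cdot D^{k-2} =
\lambda$ of them. Obtain $K$ by replacing each vertex $x$ with a copy $V_x$
of $\Zz_\ell$. For each pair $x,y$ from different parts (in a fixed order)
choose, uniformly and independently, a partition of $\Zz_\ell$ into
$\lambda$ sets of size $r$, indexed by the translates that contain $xy$.
Give the edge between $i \in V_x$ and $i' \in V_y$ to the translate whose
set contains $i-i'$.

Each translate now carries a graph as in Proposition \ref{prop:keevash},
with $\delta = 1/\lambda$. The expected number of common neighbors of $s$
given vertices is $\delta^s\ell + O(1)$. Exchanging two elements in one of
the partitions changes this number by at most $2s$. By Azuma's inequality
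for random permutations, a deviation of $\frac12 c\delta^s\ell$ has
probability exponentially small in $\ell$. There are only polynomially many
conditions, so for large $r$ some choice satisfies all of them. This proves
the claim.

\smallskip
Take the orthogonal direct sum of spaces $\Cc^D$, one for each copy of $H$
in the partition, each provided with the $k$ given bases. A vertex $y$ of
$K$ lies in $F = D\ell/w = D^kr$ copies, and represents one vector in each.
Number these vectors $e_{y,1},\ldots,e_{y,F}$ arbitrarily, and put
$$
u_{y,b} = \frac{1}{\sqrt F}\sum_{j=1}^F \exp(2\pi i\, bj/F)\, e_{y,j}
\qquad (b \in \Zz_F).
$$
For each part of $K$, the vectors $e_{y,j}$ with $y$ in that part form an
orthonormal basis of the direct sum. Hence so do the $u_{y,b}$, and the
dimension is $D\ell F = wF^2$. If $y,y'$ are in different parts, then they
are adjacent in precisely one copy of $H$. In any other copy that contains
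both, they represent orthogonal vectors. Therefore
$|u_{y,b}^*u_{y',b'}|^2 = 1/(wF^2)$.
\qed

\noindent{\bf Proof of Theorem \ref{thm:mub}.}\quad
We may assume that $k \ge 2$ and $4 \,|\, M$. Use Propositions
\ref{prop:weight} and \ref{prop:mubglue} with $r \equiv 1 \pmod M$. We find
a $d_0$ with $N(d_0) \ge k$ and $d_0 \equiv au_0 \pmod M$ for some unit
$u_0$. Choose a prime $p \ge k$ with $pu_0 \equiv 1 \pmod M$. By
\S\ref{sec:knownmub}, the dimension $d = pd_0$ is as required.
\qed

{\footnotesize
The dimensions obtained are very large. The argument does not show that
$N(d)$ tends to infinity, and it says nothing about squarefree $d$.
\par}

\begin{thebibliography}{99}

\bibitem{BIK}
A. E. Brouwer, F. Ihringer \& W. M. Kantor,
{\it Strongly regular graphs satisfying the 4-vertex condition},
Combinatorica {\bf 43} (2023) 257--276.

\bibitem{BEG}
D. E. Bryant, S. I. El-Zanati \& R. B. Gardner,
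{\it Decompositions of $K_{m,n}$ and $K_n$ into cubes},
Australas. J. Combin. {\bf 9} (1994) 285--290.

\bibitem{EtTaoui}
B. Et-Taoui,
{\it Infinite family of equi-isoclinic planes in Euclidean odd dimensional
spaces and of complex symmetric conference matrices of odd orders},
Linear Algebra Appl. {\bf 556} (2018) 373--380.

\bibitem{FM}
M. Fickus \& D. G. Mixon,
{\it Tables of the existence of equiangular tight frames},
{\tt arXiv:1504.00253} (2015).

\bibitem{FMT}
M. Fickus, D. G. Mixon \& J. C. Tremain,
{\it Steiner equiangular tight frames},
Linear Algebra Appl. {\bf 436} (2012) 1014--1027.

\bibitem{FDF}
D. G. Fon-Der-Flaass,
{\it New prolific constructions of strongly regular graphs},
Adv. Geom. {\bf 2} (2002) 301--306.

\bibitem{GS}
J. M. Goethals \& J. J. Seidel,
{\it Strongly regular graphs derived from combinatorial designs},
Canad. J. Math. {\bf 22} (1970) 597--614.

\bibitem{HP}
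R. B. Holmes \& V. I. Paulsen,
{\it Optimal frames for erasures},
Linear Algebra Appl. {\bf 377} (2004) 31--51.

\bibitem{Keevash}
P. Keevash,
{\it The existence of designs II},
{\tt arXiv:1802.05900} (2018).

\bibitem{MW}
D. McNulty \& S. Weigert,
{\it Mutually unbiased bases in composite dimensions -- a review},
{\tt arXiv:2410.23997} (2024).

\bibitem{Mixon}
D. G. Mixon,
{\it Conjectures from SampTA},
post on the blog {\it Short, Fat Matrices}, July 2015.

\bibitem{Muzychuk}
M. Muzychuk,
{\it A generalization of Wallis--Fon-Der-Flaass construction of strongly
regular graphs},
J. Algebr. Comb. {\bf 25} (2007) 169--187.

\bibitem{Renes}
J. M. Renes,
{\it Equiangular tight frames from Paley tournaments},
Linear Algebra Appl. {\bf 426} (2007) 497--501.

\bibitem{STDH}
M. A. Sustik, J. A. Tropp, I. S. Dhillon \& R. W. Heath,
{\it On the existence of equiangular tight frames},
Linear Algebra Appl. {\bf 426} (2007) 619--635.

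\bibitem{TH}
O. Tirkkonen \& A. Hottinen,
{\it Square-matrix embeddable space-time block codes for complex signal
constellations},
IEEE Trans. Inform. Theory {\bf 48} (2002) 384--395.

\bibitem{Wallis}
W. D. Wallis,
{\it Construction of strongly regular graphs using affine designs},
Bull. Austral. Math. Soc. {\bf 4} (1971) 41--49.

\bibitem{WB}
P. Wocjan \& T. Beth,
{\it New construction of mutually unbiased bases in square dimensions},
Quantum Inf. Comput. {\bf 5} (2005) 93--101.

\bibitem{WF}
W. K. Wootters \& B. D. Fields,
{\it Optimal state-determination by mutually unbiased measurements},
Ann. Physics {\bf 191} (1989) 363--381.

\end{thebibliography}
\end{document}
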